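\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\cof}{\mathrm{cof}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathcal C}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Classifying cellular ordinal balleans by regrouping balls]{Classifying homogeneous cellular ordinal balleans\\ by regrouping balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Banakh, Protasov, Repov\v s and Slobodianiuk showed that two cellular ordinal balleans $X,Y$ of equal cofinality are coarsely equivalent when their four covering numbers coincide, and that $X$ coarsely embeds into $Y$ when $\cov^\sharp(X)\le\cov^\flat(Y)$. We give a short self-contained proof of both statements. It treats all infinite cofinalities by one recursion and does not use the technique of towers. The key observation concerns the case of bounded geometry: after passing to a large subset, we can make the cardinalities of all sufficiently big balls divisible by any given integer. The Banakh--Zarichnyi characterization of the Cantor macro-cube, on which the earlier proof depends, becomes a corollary.
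\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this paper is to simplify the proof of the main theorem of \cite{BPRS}, which yields the coarse classification of homogeneous cellular ordinal balleans. Section~\ref{s:ord} fixes the terminology. In Section~\ref{s:crit} we state the theorem and compare our argument with the earlier one, and in Section~\ref{s:cantor} we record its best known special case. The three lemmas that we need occupy Sections~\ref{s:compare} and~\ref{s:equal}, and the theorem is proved in Section~\ref{s:pfmain}. We use nothing beyond the definitions and elementary cardinal arithmetic.

\section{Cellular ordinal balleans}\label{s:ord}

We follow the terminology of \cite{BPRS}; for background see \cite{PB} and \cite{Roe}.

Reflexive symmetric relations $\e\subset X\times X$ are called {\em entourages}; the smallest of them is the diagonal $\Delta_X$. The {\em $\e$-ball} around a point $x$ is the set $B(x,\e)=\{y:(x,y)\in\e\}$, and $B(A,\e)=\bigcup_{a\in A}B(a,\e)$ for $A\subset X$. A {\em ballean} is a set $X$ with a family $\E_X$ of entourages which covers $X\times X$ and in which the composition of any two members is contained in a third. We leave aside the trivial case of the empty ballean.

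The entourages contained in members of $\E_X$ form the {\em coarse structure} ${\downarrow}\E_X$. A subfamily of ${\downarrow}\E_X$ which is cofinal with respect to inclusion is a {\em base}, and the least cardinality of a base is the {\em cofinality} $\cof(X)$. Since $\e\cup\delta\subset\e\circ\delta$, the coarse structure is closed under finite unions. So every finite set lies in a ball, and $\cof(X)$ is finite exactly when $X$ is {\em bounded}, that is, when $X\times X\in{\downarrow}\E_X$.

Let $\C_X$ be the family of all equivalence relations in ${\downarrow}\E_X$. The ballean $X$ is {\em cellular} if $\C_X$ is a base, and {\em ordinal} if some base is well-ordered by inclusion. The balls of an equivalence relation are its classes. For equivalence relations $\e,\eta$ and a cardinal $\lambda$ we write
$$[\eta:\e]\le\lambda,\qquad [\eta:\e]\ge\lambda,\qquad [\eta:\e]=\lambda$$
if $\e\subset\eta$ and {\em every} $\eta$-ball consists of, respectively, at most, at least, or exactly $\lambda$ many $\e$-balls.

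A subset $L\subset X$ is a ballean with the entourages $\e\cap L^2$, $\e\in\E_X$. It is {\em large} if $X=B(L,\theta)$ for some $\theta\in\E_X$. A large subset of a large subset is large. A {\em coarse isomorphism} is a bijection carrying one coarse structure onto the other. Balleans are {\em coarsely equivalent} if some large subset of one is coarsely isomorphic to some large subset of the other.

\begin{proposition}\label{basic} Let $X$ be a cellular ordinal ballean of infinite cofinality $\gamma$.
\begin{enumerate}
\item The union of fewer than $\gamma$ members of ${\downarrow}\E_X$ is contained in a member of $\C_X$.
\item Every large subset $L\subset X$ is a cellular ordinal ballean of cofinality $\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof} (1) We may assume that the given entourages belong to a well-ordered base. They are too few to form a base, so some member of this base lies in none of them, and therefore contains them all. Enlarge it to a member of $\C_X$.

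(2) Bases of $X$ restrict to bases of $L$. Conversely, if $X=B(L,\theta)$ and $\e$ runs over a base of $L$, then $\theta\circ\e\circ\theta$ runs over a base of $X$.
\end{proof}

\section{The criterion for coarse equivalence}\label{s:crit}

Write $\cov_\e(A)$ for the least number of $\e$-balls needed to cover a set $A\subset X$. The {\em covering numbers} of a ballean $X$ are defined in \cite{BPRS} by
$$\cov^\sharp(X)=\min_{\e\in\E_X}\sup_{\delta\in\E_X}\big(\sup_{x\in X}\cov_\e(B(x,\delta))\big)^+$$
and
$$\cov^\flat(X)=\min_{\e\in\E_X}\sup_{\delta\in\E_X}\big(\min_{x\in X}\cov_\e(B(x,\delta))\big)^+,$$
where $\lambda^+$ is the cardinal successor of $\lambda$. They enter the proof only through the following two properties of a cellular ballean $X$ and a cardinal $\kappa$:
\begin{itemize}
\item[$(\sharp_\kappa)$] for every $\e\in\C_X$ there is a cardinal $\lambda<\kappa$ such that all $\e$-balls have at most $\lambda$ points;
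\item[$(\flat_\kappa)$] for every $\e\in\C_X$ and every cardinal $\lambda<\kappa$ there is $\eta\in\C_X$ with $[\eta:\e]\ge\lambda$.
\end{itemize}
The first property is clearly inherited by subsets.

\begin{proposition}\label{reduce} Let $X$ be a cellular ballean.
\begin{enumerate}
\item If $\cov^\sharp(X)\le\kappa$, then some large subset of $X$ has $(\sharp_\kappa)$.
\item If $\cov^\flat(X)\ge\kappa$, then every large subset of $X$ has $(\flat_\kappa)$.
\end{enumerate}
\end{proposition}

\begin{proof} The cardinal $\cov_\e(B(x,\delta))$ is non-increasing in $\e$ and non-decreasing in $\delta$. So in both definitions we may let $\e\subset\delta$ run over $\C_X$, in which case this cardinal is the number of $\e$-balls in $B(x,\delta)$.

(1) Take $\e\in\C_X$ at which the minimum defining $\cov^\sharp(X)$ is attained, and select one point from each $\e$-ball.

(2) Let $L$ be large, $\e\in\C_L$ and $\lambda<\kappa$. Choose $\e'\in\C_X$ containing $\e$ so that every $\e'$-ball meets $L$, and then $\eta\in\C_X$ with $[\eta:\e']\ge\lambda$. Then $[\eta\cap L^2:\e]\ge\lambda$.
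\end{proof}

Our goal is the following result of Banakh, Protasov, Repov\v s and Slobodianiuk \cite[Theorem~2.2]{BPRS}.

\begin{theorem}\label{main} Suppose that $X$ and $Y$ are cellular ordinal balleans of the same cofinality.
\begin{enumerate}
\item The inequality $\cov^\sharp(X)\le\cov^\flat(Y)$ implies that $X$ is coarsely equivalent to a subspace of $Y$.
\item The equalities $\cov^\flat(X)=\cov^\sharp(X)=\cov^\sharp(Y)=\cov^\flat(Y)$ imply that $X$ is coarsely equivalent to $Y$.
\end{enumerate}
\end{theorem}

Let $\kappa$ be the common value of the covering numbers in (2). The earlier proof of (2), which is the only one known to us, is spread over three papers. For uncountable cofinality, \cite{BPRS} builds well-ordered bases of $X$ and $Y$ with equal indices $[\e_{\alpha+1}:\e_\alpha]$. Each successor step takes the union of infinitely many entourages, which is not available in countable cofinality. That case is quoted from Banakh and Repov\v s \cite[Theorem~1.2]{BR}, who handle $\kappa>\w$ by constructing immersions of towers. For $\kappa=\w$ they in turn quote Banakh and Zarichnyi \cite[Theorem~5]{BZ}, whose construction of immersions \cite[Lemma~6.1]{BZ} is the most technical part of the whole argument.

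We keep the plan of equalizing the indices from \cite{BPRS}, but carry out each step by a single regrouping of balls (Lemma~\ref{pack}), which works in every infinite cofinality. For $\kappa=\w$ the regrouping requires a divisibility condition, and Lemma~\ref{trim} secures it in advance by deleting some points. These two counting arguments replace both constructions of immersions and the infinite unions at successor steps. For (1) we choose the bases as is done in the metric case in \cite{BR}.

We postpone the proof to Section~\ref{s:pfmain} and first note a consequence.

\section{Recognizing the Cantor macro-cube}\label{s:cantor}

\begin{example} A countably infinite locally finite group $G$ is the union of a strictly increasing sequence of finite subgroups $G_n$. The relations $\e_n=\{(x,y):xy^{-1}\in G_n\}$ make it a cellular ordinal ballean with $[\e_m:\e_n]=|G_m|/|G_n|$ for $m\ge n$. Hence $\cof(G)=\cov^\flat(G)=\cov^\sharp(G)=\w$. For $G=\bigoplus_{n\in\w}\mathbb Z/2\mathbb Z$ we obtain the {\em Cantor macro-cube} $2^{<\w}$.
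\end{example}

Thus Theorem~\ref{main} contains the following result of \cite{BZ}, which receives a new proof here.

\begin{corollary} A cellular ordinal ballean $X$ with $\cof(X)=\cov^\flat(X)=\cov^\sharp(X)=\w$ is coarsely equivalent to $2^{<\w}$. In particular, this holds for every countably infinite locally finite group.
\end{corollary}

\section{Comparing filtrations}\label{s:compare}

Let $\gamma$ be an infinite cardinal. A {\em filtration} of a non-empty set $X$ is a non-decreasing sequence $(\e_\alpha)_{\alpha\le\gamma}$ of equivalence relations such that $\e_0=\Delta_X$, $\e_\gamma=X\times X$, and $\e_\beta=\bigcup_{\alpha<\beta}\e_\alpha$ for every non-zero limit ordinal $\beta\le\gamma$.

The next lemma is essentially known. Its second assertion is due to Protasov and Tsvietkova \cite[Theorem~2]{PT}, and for the first see \cite[Lemma~5.1]{BPRS}. We include a direct proof, which does not pass through products of cardinals.

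\begin{lemma}\label{compare} Let $(\e_\alpha)_{\alpha\le\gamma}$ and $(\delta_\alpha)_{\alpha\le\gamma}$ be filtrations of $X$ and $Y$. Assume that for every $\alpha<\gamma$ there is a cardinal $\kappa_\alpha$ with
\begin{equation}\label{index}
[\e_{\alpha+1}:\e_\alpha]\le\kappa_\alpha\quad\mbox{and}\quad[\delta_{\alpha+1}:\delta_\alpha]\ge\kappa_\alpha.\tag{$*$}
\end{equation}
Then there is an injection $f\colon X\to Y$ such that $(x,x')\in\e_\alpha\Leftrightarrow(f(x),f(x'))\in\delta_\alpha$ for all $x,x'\in X$ and $\alpha\le\gamma$. If \eqref{index} holds with equalities for all $\alpha<\gamma$, then $f$ can be chosen bijective.
\end{lemma}

\begin{proof} Call $\min\{\alpha:(x,x')\in\e_\alpha\}$ the {\em distance} between $x$ and $x'$, and similarly in $Y$. A non-zero distance is always a successor ordinal. We show by induction on $\beta\le\gamma$ that for any $x\in X$ and $y\in Y$ there is a distance-preserving injection $B(x,\e_\beta)\to B(y,\delta_\beta)$. The case $\beta=\gamma$ gives $f$.

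For $\alpha<\beta$ let $\mathcal P_\alpha$ be the family of those $\e_\alpha$-balls in $B(x,\e_{\alpha+1})$ which miss $x$. The singleton $\{x\}$ and the members of all these families partition $B(x,\e_\beta)$. A point of a ball $P\in\mathcal P_\alpha$ is at distance exactly $\alpha+1$ from $x$ and from the points of every other member of $\bigcup_{\xi\le\alpha}\mathcal P_\xi$. The same holds for the families $\mathcal Q_\alpha$ defined analogously around $y$.

By \eqref{index}, there are injections $h_\alpha\colon\mathcal P_\alpha\to\mathcal Q_\alpha$. Send $x$ to $y$, and map each $P\in\mathcal P_\alpha$ into $h_\alpha(P)$ by the inductive hypothesis. The resulting map preserves distances inside each piece and, by the preceding paragraph, between different pieces.

In the case of equalities, read ``bijection'' for ``injection'' throughout.
\end{proof}

\section{Equalizing the sizes of balls}\label{s:equal}

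Let us call a cellular ballean $X$ with $(\sharp_\w)$ {\em divisible} if for every positive integer $m$ there is $\eta\in\C_X$ such that $m$ divides the cardinality of every $\eta$-ball. Any larger member of $\C_X$ then has the same property. Divisibility of the sizes of balls goes back to Protasov's classification of countable locally finite groups up to coarse isomorphism \cite{P02}; see also \cite[Theorem~9]{BZ}. The new ingredient of our proof is that it can always be arranged on a large subset.

\begin{lemma}\label{trim} Every cellular ballean $X$ with $(\sharp_\w)$ and $(\flat_\w)$ has a divisible large subset.
\end{lemma}

\begin{proof} Put $\eta_0=\Delta_X$ and choose $\eta_n\in\C_X$ with $[\eta_n:\eta_{n-1}]\ge2n$ for $n\ge1$. All $\eta_n$-balls are finite. The $\eta_{n-1}$-balls inside an $\eta_n$-ball will be called its {\em children}. For every $n\ge1$ mark exactly $n$ children of each $\eta_n$-ball, so that at least $n$ remain unmarked.

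Define the {\em core} $B^*$ of a ball $B$ recursively: an $\eta_0$-ball is its own core, and for $n\ge1$ the core of an $\eta_n$-ball is the union of the cores of its marked children. Thus the core of an $\eta_n$-ball has $n!$ points.

We construct sets $X=L_0\supset L_1\supset\cdots$ such that
$$B^*\subset L_n\quad\mbox{and}\quad n!\mbox{ divides }|B\cap L_n|\quad\mbox{for every $\eta_n$-ball }B.$$
This is trivial for $n=0$. Suppose that $L_{n-1}$ is given and let $B$ be an $\eta_n$-ball. Summing over its children, we get $|B\cap L_{n-1}|=q\cdot n!+r\cdot(n-1)!$ for some integers $q$ and $0\le r<n$. Delete the cores of $r$ unmarked children of $B$. They lie in $L_{n-1}$ and miss $B^*$, so exactly $q\cdot n!$ points remain in $B$, among them all points of $B^*$. Doing this in every $\eta_n$-ball, we obtain $L_n$.

Let $L=\bigcap_{n\in\w}L_n$. The set $L_n\setminus L$ is a union of cores of $\eta_k$-balls with $k\ge n$, and hence a union of cores of $\eta_n$-balls. So for each $\eta_n$-ball $B$ the set $B\cap L$ equals either $B\cap L_n$ or $(B\cap L_n)\setminus B^*$. In both cases its cardinality is divisible by $n!$. The relations $\eta_n\cap L^2$ therefore witness that $L$ is divisible.

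Finally, $L_1=X$, because $r=0$ when $n=1$. So each $\eta_1$-ball, which has at least two points, loses at most its one-point core. Hence $L$ is large.
\end{proof}

For a non-zero cardinal $\lambda$ put $\hat\lambda=\lambda\cdot\lambda!$ if $\lambda$ is finite, and $\hat\lambda=\lambda$ otherwise. The finite case of the next lemma is a classical count, familiar from the proof that a suitable Veronese subalgebra of a finitely generated graded algebra is generated in degree one; cf.\ \cite[Ch.~III, \S1]{Bou}.

\begin{lemma}\label{pack} Let a non-empty set $S$ be partitioned into non-empty pieces of cardinality at most $\lambda$. Assume that either $\w\le\lambda\le|S|$, or $\lambda$ and $S$ are finite and $\hat\lambda$ divides $|S|$. Then the pieces can be distributed into groups so that the union of each group has cardinality $\hat\lambda$.
\end{lemma}

\begin{proof} Let $\lambda$ be infinite. If there are at most $\lambda$ pieces, then $|S|=\lambda$ and one group suffices. Otherwise split the pieces into groups of $\lambda$ pieces each.

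Let $\lambda$ be finite and $|S|=q\lambda\cdot\lambda!$. For each $j=1,\dots,\lambda$ tie the pieces of size $j$ into as many bundles of total size $\lambda!$ as possible. For each $j$ fewer than $\lambda!$ points are left over. The total number of leftover points is a multiple of $\lambda!$, so it equals $r\cdot\lambda!$ with $0\le r<\lambda$, and there are $q\lambda-r$ bundles. Form one group from the leftover pieces and $\lambda-r$ bundles, and group the other $(q-1)\lambda$ bundles $\lambda$ at a time.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:pfmain}

Put $\gamma=\cof(X)=\cof(Y)$ and $\kappa=\cov^\sharp(X)$. If $\gamma$ is finite, then $X$ and $Y$ are bounded, singletons are large in them, and both statements hold. So let $\gamma$ be infinite.

Replacing $X$ and $Y$ by large subsets (Propositions~\ref{basic}(2) and~\ref{reduce}), we may assume in (1) that $X$ has $(\sharp_\kappa)$ and $Y$ has $(\flat_\kappa)$, and in (2) that both balleans have both properties. Note that $\kappa\ge\w$, since $X$ is infinite and every finite set lies in a ball. If $\kappa=\w$ in (2), we pass to large subsets once more and assume by Lemma~\ref{trim} that $X$ and $Y$ are divisible. This preserves $(\sharp_\w)$ and, by Proposition~\ref{reduce}(2) applied to the original balleans, also $(\flat_\w)$.

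Fix bases $\{\tilde\e_\alpha\}_{\alpha<\gamma}$ of $X$ and $\{\tilde\delta_\alpha\}_{\alpha<\gamma}$ of $Y$. We define $\e_\alpha\in\C_X$ and $\delta_\alpha\in\C_Y$ for $\alpha<\gamma$ by recursion. We start from the diagonals and take unions at limit ordinals, as Proposition~\ref{basic}(1) allows. Given $\e_\alpha$ and $\delta_\alpha$, choose $\e\in\C_X$ and $\delta\in\C_Y$ with
$$\e_\alpha\cup\tilde\e_\alpha\subset\e\quad\mbox{and}\quad\delta_\alpha\cup\tilde\delta_\alpha\subset\delta.$$
We shall find $\e_{\alpha+1}\supset\e$, $\delta_{\alpha+1}\supset\delta$ and $\kappa_\alpha$ satisfying \eqref{index}, with equalities in the case of statement (2).
\smallskip

1) For statement (1), use $(\sharp_\kappa)$ to find $\kappa_\alpha<\kappa$ bounding the cardinalities of the $\e$-balls. Put $\e_{\alpha+1}=\e$ and use $(\flat_\kappa)$ to find $\delta_{\alpha+1}\in\C_Y$ with $[\delta_{\alpha+1}:\delta]\ge\kappa_\alpha$.
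\smallskip

2) For statement (2), let $\lambda<\kappa$ bound the cardinalities of all $\e$-balls and $\delta$-balls, with $\lambda$ infinite if $\kappa>\w$. Put $\kappa_\alpha=\hat\lambda$ and choose $\eta\in\C_X$ containing $\e$ as follows.
\begin{itemize}
\item If $\kappa>\w$, use $(\flat_\kappa)$ to get $[\eta:\e]\ge\lambda$.
\item If $\kappa=\w$, then $\gamma=\w$ by Proposition~\ref{basic}(1). Indeed, $(\flat_\w)$ gives $\eta_n\in\C_X$ with $[\eta_n:\Delta_X]\ge n$ for $n\in\w$, and by $(\sharp_\w)$ no member of $\C_X$ contains them all. So $\alpha$ is finite, and every $\e_\alpha$-ball has the same finite cardinality $s=\prod_{i<\alpha}\kappa_i$. Since $X$ is divisible, we can choose $\eta$ so that $s\hat\lambda$ divides the cardinality of every $\eta$-ball.
\end{itemize}
For each $\eta$-ball consider the set $S$ of $\e_\alpha$-balls inside it, and put two of them into the same piece if they lie in one $\e$-ball. The pieces have cardinality at most $\lambda$, and Lemma~\ref{pack} applies by the choice of $\eta$. Merging the $\e$-balls of each resulting group into one class, we obtain an equivalence relation $\e_{\alpha+1}$ with
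$$\e\subset\e_{\alpha+1}\subset\eta\quad\mbox{and}\quad[\e_{\alpha+1}:\e_\alpha]=\hat\lambda=\kappa_\alpha.$$
In particular, $\e_{\alpha+1}\in\C_X$. The same construction in $Y$, with the same $\lambda$, gives $\delta_{\alpha+1}$.
\smallskip

This completes the recursion. Since $\tilde\e_\alpha\subset\e_{\alpha+1}$ and $\tilde\delta_\alpha\subset\delta_{\alpha+1}$, the families $\{\e_\alpha\}_{\alpha<\gamma}$ and $\{\delta_\alpha\}_{\alpha<\gamma}$ are bases. Together with $\e_\gamma=X\times X$ and $\delta_\gamma=Y\times Y$ they form filtrations. The injection $f\colon X\to Y$ given by Lemma~\ref{compare} carries each $\e_\alpha$ onto $\delta_\alpha\cap f(X)^2$, so it is a coarse isomorphism of $X$ onto the subspace $f(X)$ of $Y$. This proves (1). In (2) the lemma also gives $f(X)=Y$, so the original balleans contain coarsely isomorphic large subsets.\hfill$\square$

\end{document}
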